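\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\spn}{span}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Data-fusion using factor analysis without normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A normal factor model can recover the dependence between variables recorded in two different datasets, but only if the datasets share at least as many variables as there are factors. We show that this restriction comes from normality, and find what replaces it for any number of datasets and any pattern of overlap. With $q$ independent non-normal factors of unknown distribution, the joint distribution is generically identifiable if and only if the datasets are connected and $q$ is at most the number of jointly observed pairs. One shared variable can therefore support quadratically many factors. When some factors are normal, each non-normal factor costs one degree of freedom of the normal model and needs no further overlap. The number of normal factors need not be known. If the factor and error distributions vary arbitrarily between datasets, the loadings of two or more non-normal factors are generically identifiable exactly when the graph of jointly observed pairs is 2-connected. For two datasets and dependent factors, we describe the identified set through the symmetry group of the factor distribution.
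\end{abstract}

\section{Introduction}
In the statistical file-matching problem, dataset A records variables $(X,Y)$ and dataset B records variables $(X,Z)$. No unit has both $Y$ and $Z$ measured. The aim is to learn the joint distribution of $W=(X,Y,Z)$, usually so that the missing blocks can be imputed. Flow cytometry panels and split questionnaires give data of this kind, often with many more than two datasets.

Write $p_X,p_Y,p_Z$ for the dimensions of the blocks and $p$ for their sum. Ahfock, Pyne and McLachlan (2021) studied the factor model
\begin{equation}\label{eq:model}
W=\Lambda F+\epsilon,\qquad \operatorname{cov}(W)=\Sigma=\Lambda\Lambda^\T+\Psi,
\end{equation}
with $q$ normal factors and independent normal errors. They proved that $\Sigma_{YZ}$ is identifiable under rank conditions, which hold for almost all loadings when
\begin{equation}\label{eq:apm}
q\le p_X,\qquad 2q<p_X+p_Y,\qquad 2q<p_X+p_Z.
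\end{equation}
They asked for the weakest conditions for identifiability, for the identified set when there are too many factors, and for a treatment of heterogeneous populations.

The first inequality in \eqref{eq:apm} is costly, because every shared variable takes up a channel or a question in both datasets. Under normality it cannot be weakened. We take up the three questions in model \eqref{eq:model} with the distributions of the factors and errors left unspecified. The target is then the whole distribution of $W$, which is no longer determined by $\Sigma$.

Our main result, Theorem~\ref{thm:main}, applies to every pattern of overlap. For two datasets and independent non-normal factors, it replaces \eqref{eq:apm} by the necessary and sufficient conditions
\begin{equation}\label{eq:new}
p_X\ge1,\qquad q\le p(p-1)/2-p_Yp_Z .
\end{equation}
It also gives the exact number of non-normal factors that can be added to an identifiable normal model, apart from one boundary value for designs with only small datasets. Theorem~\ref{thm:het} characterises the designs that identify common loadings in heterogeneous populations. Theorem~\ref{thm:dep} drops the independence of the factors and gives the identified set.

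\section{Methods}
We first summarise the closest earlier work.

\subsection{Normal factor models and matrix completion}
Bishop and Yu (2014) complete a low-rank positive semidefinite matrix from overlapping principal submatrices. Ahfock et al.\ (2021) combine such a completion with the theorem of Anderson and Rubin (1956) to separate $\Psi$ from $\Lambda\Lambda^\T$. Vinci (2024) treats many datasets, chained together by overlaps of at least $q$ variables. In all three papers, the shared variables fix a rotation that second moments cannot detect.

\subsection{Non-normal factors with complete data}
Identification through non-normality goes back to Reiers{\o}l (1950). Kagan, Linnik and Rao (1973) showed that the directions of independent non-normal components are determined by the distribution of their mixture; see also Eriksson and Koivunen (2004). Quadratic bounds on the number of components appear in Sz\'ekely and Rao (2000) and Bonhomme and Robin (2009). Wang and Seigal (2024) found the generic threshold when there are more sources than variables and at most one source is normal. They compare models that have the same number of normal sources. Ben-Moshe (2021) treats dependent latent regressors in the errors-in-variables model. In all of this work, the variables are observed together.

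\subsection{Non-normal models for several datasets}
Ahfock, Pyne and McLachlan (2019) fit non-normal file-matching models under imposed identifiability constraints. Huang et al.\ (2020) use non-normality to learn a linear causal structure from datasets with different variables. Timilsina, Shrestha and Fu (2024) align unpaired linear mixtures by matching latent distributions.

The closest result is that of Sturma et al.\ (2023), who identify a joint distribution by extracting independent components from each dataset and matching their distributions. They need no shared variables. However, the component distributions must be asymmetric and pairwise different, and each dataset must have a mixing matrix of full column rank. The last condition excludes model \eqref{eq:model}, which has an error term for every variable. We borrow the idea of matching components. In our setting, a dataset may determine the log characteristic functions of the components only up to polynomials, and the threshold in Theorem~\ref{thm:main} comes from resolving this ambiguity across datasets.

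\section{Factor models for statistical file-matching}
\subsection{Generative model}
A \emph{design} is a collection of subsets $S$ of $\{1,\dots,p\}$, each of size at least two, that cover all the variables. Dataset $S$ reveals the distribution of $W_S$. Let $G$ be the graph on the variables whose edge set $E$ consists of the pairs that appear together in some dataset. We assume throughout that at least one pair is not in $E$.

The model $\mathcal F_q$ consists of all vectors \eqref{eq:model} with $\Lambda\in\R^{p\times q}$, where $F_1,\dots,F_q,\epsilon_1,\dots,\epsilon_p$ are independent with mean zero and finite variance, and the factors have variance one. The following condition is placed on the true distribution only.

\begin{assumption}\label{ass:reg}
Either the characteristic function of $(F,\epsilon)$ has no zeros, or its moment generating function is finite near the origin.
\end{assumption}

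The true model has \emph{type} $(g,r)$ if $g$ factors are normal and $r=q-g$ are not. We write $\lambda_1,\dots,\lambda_r$ for the columns of $\Lambda$ belonging to the non-normal factors, $\lambda_{ik}$ for their entries, and $\Gamma\in\R^{p\times g}$ for the remaining columns.

We say that a design \emph{identifies type $(g,r)$} if the following holds. For every choice of factor and error distributions of this type satisfying Assumption~\ref{ass:reg}, and for Lebesgue-almost every $\Lambda$, each member of $\mathcal F_q$ that has the true distribution in every dataset also has the true joint distribution. The competing model may be of any type. The true factors may be symmetric and identically distributed.

\subsection{Identifiability}
For a matrix or vector $L$ with $p$ rows, let
\[
m(L)=\big((LL^\T)_{ij}\big)_{ij\in E}\in\R^E,
\]
and let $\bar m(L)$ be the corresponding vector over all pairs $i<j$. Generic identifiability of $\Sigma$ in the normal model with $g$ factors is the condition
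\begin{quote}
$(\mathrm N_g)$\quad for almost every $\Gamma\in\R^{p\times g}$, every $\Gamma'\in\R^{p\times g}$ with $m(\Gamma')=m(\Gamma)$ has $\bar m(\Gamma')=\bar m(\Gamma)$.
\end{quote}
For $0\le g\le p$, the number of free loadings and the degrees of freedom of that model are
\[
n_g=pg-g(g-1)/2,\qquad d_g=|E|-n_g .
\]

Two lemmas explain the main result. The first shows that a single shared variable can label the factors, even when their log characteristic functions are known only up to polynomials.

\begin{lemma}\label{lem:link}
Let $\psi_1$ and $\psi_2$ be the log characteristic functions of two non-normal random variables with variance one. There are at most two real $\rho\ne0$ for which $\psi_1(u)-\psi_2(\rho u)$ agrees with a polynomial near zero.
\end{lemma}

The second shows that a factor of known direction and unknown variance uses one degree of freedom, and creates no second solution as long as another degree of freedom remains.

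\begin{lemma}\label{lem:df}
Let $E$ be any set of pairs, possibly all of them, and let $\nu$ be the largest rank of the derivative $Dm$ on $\R^{p\times g}$. The following hold for almost every $(\Gamma,\lambda_1,\dots,\lambda_r)$.
\begin{enumerate}
\item[(a)] The space $\range Dm(\Gamma)+\spn\{m(\lambda_1),\dots,m(\lambda_r)\}$ has dimension $\min(\nu+r,|E|)$.
\item[(b)] If $\nu+r<|E|$, every solution $(\Gamma',c)\in\R^{p\times g}\times\R^r$ of
\begin{equation}\label{eq:shift}
m(\Gamma')=m(\Gamma)+\sum_{k=1}^r c_k\,m(\lambda_k)
\end{equation}
has $c=0$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:main}
Let $r\ge1$, $0\le g\le p$ and $q=g+r$.
\begin{enumerate}
\item[(a)] A design identifies type $(0,q)$ if and only if $G$ is connected and $q\le|E|$.
\item[(b)] Let $g\ge1$. If $(\mathrm N_g)$ holds and $r<d_g$, the design identifies type $(g,r)$. If $(\mathrm N_g)$ fails or $r>d_g$, it does not.
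\item[(c)] Let $g\ge1$, and suppose that $G$ contains the complete bipartite graph $K_{g+2,g+2}$, as it does when some dataset has at least $2g+4$ variables. Then the design identifies type $(g,r)$ if and only if $(\mathrm N_g)$ holds and $r<d_g$.
\end{enumerate}
\end{theorem}

All proofs are collected in the Appendix. The proof of sufficiency uses only the bivariate distributions on the edges of $G$. Part (c) needs some hypothesis on $G$, since the design $p_X=2$, $p_Y=p_Z=1$ has $d_1=1$ and identifies type $(1,1)$; see the end of Section~\ref{app:suff}.

For two datasets, $|E|=p(p-1)/2-p_Yp_Z$, and $d_g$ is the count $C_M$ of Ahfock et al.\ (2021) evaluated at $g$ factors. Their Theorem~1 gives $(\mathrm N_g)$ whenever \eqref{eq:apm} holds with $g$ in place of $q$. This yields the following.

\begin{corollary}
Two datasets identify type $(0,q)$ if and only if \eqref{eq:new} holds. If $1\le g\le p_X$ and $2g<p_X+\min(p_Y,p_Z)$, they identify type $(g,r)$ whenever
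\[
1\le r<\{(p-g)^2-p-g\}/2-p_Yp_Z .
\]
The upper bound is necessary if one dataset has at least $2g+4$ variables.
\end{corollary}

Thus only the normal factors count against $p_X$. Table~\ref{tab:max} shows the size of the change.

\begin{table}[h]
\centering
\caption{Largest number of factors when $p_X=p_Y=p_Z=p/3$.}\label{tab:max}
\begin{tabular}{lrrrrrr}
\toprule
$p$ & 6&9&12&15&18&21\\
\midrule
Normal factors, sufficient condition \eqref{eq:apm} &1&2&3&4&5&6\\
Normal factors, necessary condition $q\le p_X$ &2&3&4&5&6&7\\
Non-normal factors, exact condition \eqref{eq:new} &11&27&50&80&117&161\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Heterogeneous populations}
Suppose now that dataset $S$ comes from its own population $W^S=\Lambda F^S+\epsilon^S$. The loadings are common to all populations, and the components of $(F^S,\epsilon^S)$ are independent with finite variance. Their distributions, including their variances, may depend on $S$ in any way. Matching factor distributions is then impossible, but the cycles of $G$ can be used instead. Recall that $G$ is 2-connected if it is connected and stays connected after any one variable is removed.

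\begin{theorem}\label{thm:het}
Let $q\ge2$, and suppose that every true factor is non-degenerate and non-normal in every population. There is a null set of loadings, depending only on the design and $q$, outside which the following hold.
\begin{enumerate}
\item[(a)] The datasets determine $\Lambda$ within the heterogeneous $q$-factor model, up to the order and scale of its columns, if and only if $G$ is 2-connected.
\item[(b)] If $G$ is 2-connected and $q\le|S|(|S|-1)/2$, they determine $\operatorname{cov}(W^S_i,W^S_j)$ for all $i\ne j$, including variables never measured in population $S$.
\end{enumerate}
\end{theorem}

For two datasets, the condition in (a) is $p_X\ge2$. Allowing heterogeneity therefore costs one more shared variable, whatever the number of factors.

\subsection{Dependent factors and the identified set}
We return to one population and two datasets. Let $\mathcal D_q$ be the larger model in which $F$ has any distribution with mean zero and identity covariance. The errors are still independent of each other and of $F$. This model allows, for example, a latent mixture of cell types. The symmetry group of the true factors is
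\[
\mathcal H=\{R\in O(q): RF\text{ and }F\text{ have the same distribution}\}.
\]
A \emph{normal direction} of $F$ is a vector $w\ne0$ such that $w^\T F$ is normal and independent of the projection of $F$ on $w^\perp$. Write $\Lambda_A$ and $\Lambda_B$ for the rows of $\Lambda$ observed in the two datasets.

\begin{assumption}\label{ass:rank}
Each of $\Lambda_A$ and $\Lambda_B$ has rank $q$ after any one row is deleted. If $F$ has a normal direction, the rows that remain contain two disjoint submatrices of rank $q$.
\end{assumption}

Without a normal direction, $q+1$ variables per dataset are enough for this to hold generically.

\begin{theorem}\label{thm:dep}
Under Assumptions~\ref{ass:reg} and~\ref{ass:rank}, the joint distributions in $\mathcal D_q$ that agree with the true one on both datasets are exactly those obtained by replacing $\Lambda_Z$ with $\Lambda_ZR$, where
\[
R\in\mathcal H_X=\{R\in\mathcal H:\Lambda_XR=\Lambda_X\}.
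\]
The identified set for $\Sigma_{YZ}$ is $\{\Lambda_YR^\T\Lambda_Z^\T:R\in\mathcal H_X\}$. It is a single point if and only if $\mathcal H_X=\{I\}$. This holds for almost every $\Lambda_X$ if $\mathcal H$ is finite and $p_X\ge1$, and also if $\mathcal H\ne O(q)$ and $p_X\ge q-1$.
\end{theorem}

Under these assumptions, then, $q$ shared variables are generically needed only for spherically symmetric factors.

\subsection{Estimation}\label{sec:est}
Theorem~\ref{thm:main}(a) can be made constructive. Suppose that for some $\ell\ge2q+1$ every factor has a non-zero cumulant $\kappa_k$ of order $\ell$. For an edge $ij$, the joint cumulant of $\ell-a$ copies of $W_i$ and $a$ copies of $W_j$ is
\begin{equation}\label{eq:prony}
\sum_{k=1}^q w_{ik}\rho_k^a\quad(1\le a\le2q),\qquad w_{ik}=\kappa_k\lambda_{ik}^\ell,\quad \rho_k=\lambda_{jk}/\lambda_{ik}.
\end{equation}
Choose a rooted spanning tree of $G$, and proceed with sample cumulants as follows.
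\begin{enumerate}
\item On each tree edge, solve \eqref{eq:prony} for the pairs $(w_{ik},\rho_k)$ by Prony's method, and set $w_{jk}=w_{ik}\rho_k^\ell$.
\item Where tree edges meet at a variable $i$, match their factors by sorting the weights $w_{ik}$. Multiply the ratios outwards from the root to obtain columns $\hat u_k$ with root entry one.
\item Regress the sample covariances on $E$ on $m(\hat u_1),\dots,m(\hat u_q)$, giving coefficients $\hat v_k$. For $i\ne j$, put $\hat\Sigma_{ij}=\sum_k\hat v_k\hat u_{ik}\hat u_{jk}$.
\end{enumerate}

\begin{proposition}\label{prop:est}
Suppose also that $G$ is connected, $q\le|E|$, moments of order $2\ell$ are finite, and the datasets are independent random samples of sizes proportional to $n$. For almost every $\Lambda$, the estimator is defined with probability tending to one, and $\sqrt n(\hat\Sigma_{ij}-\Sigma_{ij})_{i<j}$ has a centred normal limit.
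\end{proposition}

The parametric rate is thus attainable with one shared variable. Cumulants of high order are noisy, so this estimator is not proposed for routine use with large $q$.

\subsection{Model selection}
Under the sufficient conditions of Theorem~\ref{thm:main}, both $q$ and $g$ are determined by the datasets, for almost every $\Lambda$. Steps 1 and 2 in Section~\ref{app:suff} show that any member of $\mathcal F_q$ that fits has exactly $r$ non-normal factors, none with a zero loading. If a model with fewer factors fitted, we could pad it with non-normal factors having zero loadings, which is a contradiction. Hence $q$ is the smallest number of factors that fits.

\section{Discussion}
Normal factors can be rotated without changing their distribution, and the shared variables must rule those rotations out. Independent non-normal factors need only be labelled and scaled. One shared variable does the labelling in a common population, and two do it across different populations. The limit on the number of factors then comes from the number of observed covariances.

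Some questions remain. Theorem~\ref{thm:main} reduces the mixed case to $(\mathrm N_g)$, but does not characterise $(\mathrm N_g)$ for general graphs. It leaves open the single value $r=d_g$ when $g\ge1$ and $G$ contains no $K_{g+2,g+2}$. Theorems~\ref{thm:main} and~\ref{thm:het} concern almost all loadings, so models with structural zeros need separate study, and Theorem~\ref{thm:het} assumes that the loadings do not vary between populations. Finally, identification will be weak when the factors are close to normal. We have not studied finite-sample accuracy.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Ahfock, D., Pyne, S. and McLachlan, G. J. (2019) Statistical matching of non-Gaussian data. arXiv:1903.12342.

Ahfock, D., Pyne, S. and McLachlan, G. J. (2021) Data-fusion using factor analysis and low-rank matrix completion. arXiv:2104.02888.

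Anderson, T. W. and Rubin, H. (1956) Statistical inference in factor analysis. \emph{Proc. Third Berkeley Symp.}, 5, 111--150.

Ben-Moshe, D. (2021) Identification of linear regressions with errors in all variables. \emph{Econometric Theory}, 37. arXiv:1404.1473.

Bishop, W. E. and Yu, B. M. (2014) Deterministic symmetric positive semidefinite matrix completion. \emph{NeurIPS}, 27.

Bochnak, J., Coste, M. and Roy, M.-F. (1998) \emph{Real Algebraic Geometry}. Springer.

Bonhomme, S. and Robin, J.-M. (2009) Consistent noisy independent component analysis. \emph{J. Econometrics}, 149, 12--25.

Chiantini, L. and Ciliberto, C. (2002) Weakly defective varieties. \emph{Trans. Amer. Math. Soc.}, 354, 151--178.

Connelly, R. and Whiteley, W. (2010) Global rigidity: the effect of coning. \emph{Discrete Comput. Geom.}, 43, 717--735.

Drton, M., Sturmfels, B. and Sullivant, S. (2007) Algebraic factor analysis: tetrads, pentads and beyond. \emph{Probab. Theory Related Fields}, 138, 463--493.

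Eriksson, J. and Koivunen, V. (2004) Identifiability, separability, and uniqueness of linear ICA models. \emph{IEEE Signal Process. Lett.}, 11, 601--604.

Hendrickson, B. (1992) Conditions for unique graph realizations. \emph{SIAM J. Comput.}, 21, 65--84.

Huang, B., Zhang, K., Gong, M. and Glymour, C. (2020) Causal discovery from multiple data sets with non-identical variable sets. \emph{Proc. AAAI}, 34.

Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1973) \emph{Characterization Problems in Mathematical Statistics}. Wiley.

Reiers{\o}l, O. (1950) Identifiability of a linear relation between variables which are subject to error. \emph{Econometrica}, 18, 375--389.

Sturma, N., Squires, C., Drton, M. and Uhler, C. (2023) Unpaired multi-domain causal representation learning. \emph{NeurIPS}, 36. arXiv:2302.00993.

Sz\'ekely, G. J. and Rao, C. R. (2000) Identifiability of distributions of independent random variables by linear combinations and moments. \emph{Sankhy\=a A}, 62, 193--202.

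Timilsina, S., Shrestha, S. and Fu, X. (2024) Identifiable shared component analysis of unpaired multimodal mixtures. arXiv:2409.19422.

Vinci, G. (2024) Linked factor analysis. arXiv:2401.02953.

Wang, K. and Seigal, A. (2024) Identifiability of overcomplete independent component analysis. arXiv:2401.14709.
\par\endgroup

\appendix
\section{Appendix}
\subsection{Classical results}
We use the following facts.
\begin{enumerate}
\item[(C1)] If the log characteristic function of a sum of independent random variables agrees with a polynomial near zero, each summand is normal or constant. This combines the theorems of Marcinkiewicz and Cram\'er (Kagan et al., 1973, Chapter~1).
\item[(C2)] Let $a_1,\dots,a_N\in\R^2$ be non-zero and pairwise non-proportional, and let $h_1,\dots,h_N$ be continuous. If $\sum_jh_j(a_j^\T t)$ is a polynomial near zero, so is each $h_j$ (Kagan et al., 1973, Lemma~A.2.4). The same holds with ``everywhere'' in place of ``near zero''. Both versions follow by differentiating, in the sense of distributions, along directions orthogonal to each of the other vectors in turn.
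\item[(C3)] For $g\le p$, the $g$-factor covariance matrices form a set of dimension $\min\{n_g+p,\,p(p+1)/2\}$ (Drton et al., 2007, Theorem~2). Equivalently, the largest rank of $D\bar m$ on $\R^{p\times g}$ is $\min\{n_g,\,p(p-1)/2\}$.
\item[(C4)] Projections of semialgebraic sets are semialgebraic, and a semialgebraic set of positive measure has an interior point. If a semialgebraic system has a solution for every parameter in an open set, a solution can be chosen as a $C^1$ function of the parameter on a smaller open set (Bochnak et al., 1998).
\item[(C5)] Suppose that after deleting any row of a matrix $L$ with $q$ columns, there remain two disjoint submatrices of rank $q$. If $LL^\T+\Psi=L'L'^\T+\Psi'$, with $\Psi,\Psi'$ diagonal and $L'$ having $q$ columns, then $LL^\T=L'L'^\T$ (Anderson and Rubin, 1956, Theorem~5.1).
\end{enumerate}
We also use the fact that a polynomial matrix attains its largest rank on an open set whose complement is null.

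\subsection{Proof of Lemma~\ref{lem:link}}
Suppose that two admissible values of $\rho$ have different absolute values. Subtracting the two identities and rescaling gives $\psi_2(u)-\psi_2(\theta u)=P(u)$ near zero, where $0<|\theta|<1$ and $P(u)=\sum_{\ell\ge1}P_\ell u^\ell$ is a polynomial. Sum this identity over $u,\theta u,\theta^2u,\dots$. Since $\psi_2$ is continuous and $\psi_2(0)=0$, we obtain $\psi_2(u)=\sum_\ell P_\ell u^\ell/(1-\theta^\ell)$, contrary to (C1). \qed

\subsection{Proof of Lemma~\ref{lem:df}}
The coordinates of $m(\lambda)$ are distinct monomials in $\lambda\in\R^p$, so the vectors $m(\lambda)$ span $\R^E$. Choosing the $\lambda_k$ one at a time shows that the dimension in (a) is attained, and so it is attained almost everywhere.

Part (b) is a form of the trisecant lemma (Chiantini and Ciliberto, 2002), which we prove directly. Suppose that it fails. By (C4), after relabelling, there is an open set of parameters on which \eqref{eq:shift} has a $C^1$ solution $(\Gamma',c)$ with $c_1\ne0$, and on which (a) holds. Put
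\[
T=\range Dm(\Gamma)+\spn_k m(\lambda_k),\qquad T'=\range Dm(\Gamma')+\spn_k m(\lambda_k).
\]
Differentiating \eqref{eq:shift} with respect to $\Gamma$ gives $T\subseteq T'$. Since $\dim T=\nu+r\ge\dim T'$, the two spaces are equal. Differentiating with respect to $\lambda_1$, and using $c_1\ne0$, now gives $\range Dm(\lambda_1)\subseteq T$.

Fix $\Gamma,\lambda_2,\dots,\lambda_r$. The space $T_0=\range Dm(\Gamma)+\spn_{k\ge2}m(\lambda_k)$ has codimension at least two. Take independent linear forms $\alpha,\beta$ that vanish on $T_0$. The polynomials $a=\alpha(m(\lambda_1))$ and $b=\beta(m(\lambda_1))$ are linearly independent, because the $m(\lambda_1)$ span $\R^E$. On an open set, each partial derivative of $m(\lambda_1)$ is a multiple of $m(\lambda_1)$ modulo $T_0$. Hence $a\nabla b=b\nabla a$ there. So $b/a$ is locally constant where $a\ne0$, which is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:main}: sufficiency}\label{app:suff}
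We first record three consequences of $(\mathrm N_g)$ when $g\ge1$ and $d_g\ge0$.
\begin{enumerate}
\item[(i)] We have $g<p$, since $n_p>|E|$.
\item[(ii)] We have $\nu=n_g$. Indeed $n_g\le|E|<p(p-1)/2$, so $D\bar m$ has generic rank $n_g$ by (C3). If $\nu$ were smaller, the constant rank theorem would give, through almost every $\Gamma$, a curve along which $m$ is constant and $\bar m$ is not.
\item[(iii)] The graph $G$ is connected, and stays so after fewer than $g$ variables are removed. Otherwise, as in Hendrickson (1992), reflect the rows of $\Gamma$ on one side of the cut in a hyperplane containing the removed rows. This preserves $m$ and, for almost every $\Gamma$, changes the inner products across the cut.
\end{enumerate}

Assume the sufficient conditions in (a) or (b). In both cases $G$ is connected and $r\le d_g$. Let $\psi_k$ and $\eta_i$ be the log characteristic functions of the non-normal factors and of the errors. Outside a null set of loadings, the following hold.
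\begin{enumerate}
\item[(G1)] Every $\lambda_{ik}$ is non-zero, and on each edge $ij$ the $r$ ratios $\lambda_{jk}/\lambda_{ik}$ are distinct.
\item[(G2)] For every $i$ and $k\ne l$, the function $\psi_k(\lambda_{ik}u)-\psi_l(\lambda_{il}u)$ is not a polynomial near zero.
\item[(G3)] For every $\ell\ge3$, the $|E|\times r$ matrix with entries $\lambda_{ik}^{\ell-1}\lambda_{jk}$, where $ij\in E$ and $i<j$, has rank $r$.
\end{enumerate}
Here (G2) follows from Lemma~\ref{lem:link}, and (G3) holds because the rows are distinct monomials and $r\le|E|$. We also exclude the null set of Lemma~\ref{lem:df}, and one more that arises in Step~2.

Let $W'$ be a member of $\mathcal F_q$ with the same distribution as $W$ in every dataset. We mark its ingredients with primes. It has $r'$ non-normal factors, with columns $\lambda'_a$, and $q-r'$ normal factors, with loadings $\Gamma'$.

\medskip\noindent\emph{Step 1: one edge.}
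Call column $a$ \emph{active} on the edge $ij$ if $\lambda'_{ia}\lambda'_{ja}\ne0$. Since the two bivariate distributions agree,
\[
\sum_{k\le r}\psi_k(\lambda_{ik}t_i+\lambda_{jk}t_j)-\sum_{a\le r'}\psi'_a(\lambda'_{ia}t_i+\lambda'_{ja}t_j)+(\eta_i-\eta_i')(t_i)+(\eta_j-\eta_j')(t_j)
\]
is a quadratic form near zero. Group the terms by direction. By (C2), each group is a polynomial. By (C1), no group in a direction other than the two axes can consist only of true factors, or only of competing factors. Using (G1), we conclude that on this edge every true column is proportional to some active column, and every active column is proportional to exactly one true column. In particular $s=r'-r$ satisfies $0\le s\le g$, and at most $s$ columns are inactive on any edge.

\medskip\noindent\emph{Step 2: the competing model has the same type.}
Suppose that $s\ge1$, so that $g\ge1$. Let $V_a=\{i:\lambda'_{ia}=0\}$, and let $b_a$ be the number of connected components of $G-V_a$. We claim that
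\begin{equation}\label{eq:pieces}
\sum_{a\le r'}b_a\le r+s(p-g).
\end{equation}
Let $J=\{a:b_a\ge2\}$. By (iii), each $a\in J$ has $|V_a|\ge g$, and so $b_a\le p-g$. If $|J|\le s$, then by (i) the sum is at most $r+s+s(p-g-1)$, as required.

If $|J|>s$, fix a spanning tree of $G$, and let $e_a$ be the number of tree edges on which $a$ is inactive. Deleting these edges leaves $e_a+1$ subtrees. Each is either a single vertex of $V_a$ or lies in a component of $G-V_a$. Hence $b_a+|V_a|\le e_a+1$. Step~1 gives $\sum_ae_a\le s(p-1)$, so
\[
\sum_ab_a\le r+s+\sum_{a\in J}(e_a-g)\le r+s+s(p-1)-sg .
\]
This proves \eqref{eq:pieces}.

Write $\lambda_k=\tau_ku_k$ with $u_{1k}=1$. Along each active edge, the ratio of the entries of $\lambda'_a$ is one of the $r$ ratios $u_{jk}/u_{ik}$. Once the set $V_a$ and these indices $k$ are chosen, $\lambda'_a$ is determined by one scalar on each component of $G-V_a$. There are finitely many such choices. Also $\Gamma'\Gamma'^\T$ ranges over a set of dimension $n_{g-s}$. So the vector of observed covariances, $m(\Gamma')+\sum_am(\lambda'_a)$, lies in a semialgebraic set $\mathcal Z(u)$ that depends only on $u=(u_1,\dots,u_r)$ and has dimension at most
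\[
\max_{1\le s\le g}\{n_{g-s}+r+s(p-g)\}=\max_{1\le s\le g}\{n_g+r-s(s+1)/2\}<n_g+r .
\]
The same vector equals $m(\Gamma)+\sum_k\tau_k^2m(u_k)$. For almost every $u$, this function of $(\Gamma,\tau)$ has rank $n_g+r$ almost everywhere, by (ii) and Lemma~\ref{lem:df}(a). The preimage of $\mathcal Z(u)$ is therefore null. By Fubini's theorem, $s=0$ outside a null set of loadings.

\medskip\noindent\emph{Step 3: matching across edges.}
Now $r'=r$, and Step~1 gives on each edge a bijection between competing and true columns. If $a$ corresponds to $k$ on an edge containing $i$, then $\psi'_a(\lambda'_{ia}u)-\psi_k(\lambda_{ik}u)$ is a polynomial near zero. By (G2), column $a$ corresponds to the same $k$ on every edge containing $i$. Since $G$ is connected, the bijection and the constants of proportionality are the same on all edges. After relabelling, $\lambda'_k=\theta_k\lambda_k$ with $\theta_k\ne0$.

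\medskip\noindent\emph{Step 4: the covariance matrix.}
Equality of the observed covariances is equation \eqref{eq:shift} with $c_k=1-\theta_k^2$. We get $c=0$ from Lemma~\ref{lem:df}(a) if $g=0$, and from Lemma~\ref{lem:df}(b) if $g\ge1$. After changing the signs of some competing factors, $\lambda'_k=\lambda_k$. Then $m(\Gamma')=m(\Gamma)$, and $(\mathrm N_g)$, which is trivial for $g=0$, gives $\bar m(\Gamma')=\bar m(\Gamma)$. All variances are observed, so $\Sigma'=\Sigma$.

\medskip\noindent\emph{Step 5: the distribution.}
By Step~1, all the functions $\psi_k-\psi'_k$ and $\eta_i-\eta'_i$ are polynomials near zero. So is the difference $\Delta$ between the log characteristic functions of $W$ and $W'$. It has no terms of degree at most two, since the means and covariances agree. Its part of degree $\ell\ge3$ has the form
\[
\sum_k\alpha_{k\ell}(\lambda_k^\T t)^\ell+\sum_i\beta_{i\ell}t_i^\ell ,
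\]
and vanishes on the coordinate plane of each edge. The coefficients of $t_i^{\ell-1}t_j$, together with (G3), give $\alpha_{k\ell}=0$. Then $\beta_{i\ell}=0$ too, and $\Delta=0$ near zero.

If the moment generating function of $W$ is finite near zero, this determines the distribution. If instead the characteristic function has no zeros, neither do those of $F'_k$ and $\epsilon'_i$, since they are factors of the characteristic functions of single variables. All logarithms are then defined everywhere. The second version of (C2) shows that $\Delta$ is a polynomial on $\R^p$, so it is zero. \qed

\medskip
The strict inequality $r<d_g$ was used only to obtain $c=0$ in Step~4. Let $p_X=2$, $p_Y=p_Z=1$ and $g=r=1$. Then $(\mathrm N_1)$ holds by \eqref{eq:apm}. In $\Gamma\Gamma^\T+c_1\lambda_1\lambda_1^\T$, the block with rows $X$ and columns $(Y,Z)$ has determinant equal to $c_1$ times a generically non-zero number. So \eqref{eq:shift} again forces $c=0$, which justifies the example after Theorem~\ref{thm:main}.

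\subsection{Proof of Theorem~\ref{thm:main}: necessity}
Suppose first that $G$ is disconnected. Take the first non-normal factor to be symmetric, and change the sign of $\lambda_1$ on one component. No dataset is affected, but for almost all loadings the covariances between components change.

For the other cases, call $(\Gamma,\lambda_1,\dots,\lambda_r)$ \emph{ambiguous} if \eqref{eq:shift} has a solution $(\Gamma',c)$ that does not satisfy the same equation with $\bar m$ in place of $m$. We claim that the design fails to identify type $(g,r)$ whenever the ambiguous parameters have positive measure. The construction moves normal components between sources, as in Wang and Seigal (2024).

By (C4), there is a bounded open set of ambiguous parameters on which $\Gamma'$ and $c$ can be chosen bounded. Multiplying the $\lambda_k$ by a large constant, we may suppose that $|c_k|<1/2$. Let each non-normal factor be the sum of a random sign divided by $\sqrt2$ and an independent $N(0,1/2)$ variable. Let the errors be normal with a large variance. In the competing model, replace $\Gamma$ by $\Gamma'$, give the normal part of factor $k$ the variance $1/2-c_k$, and adjust the error variances to preserve the diagonal of $\Sigma$. After its factors are standardised, this model lies in $\mathcal F_q$. The two models share their random-sign part. Their normal parts have the same covariance in every dataset, but not on all pairs. This proves the claim, and it remains to find ambiguous parameters in three cases.

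\medskip\noindent\emph{Case 1: $(\mathrm N_g)$ fails.} Take $c=0$.

\medskip\noindent\emph{Case 2: $r>d_g$, including $g=0$.}
By (C3) and Lemma~\ref{lem:df}(a), for almost all parameters the map $(\Gamma',c)\mapsto\bar m(\Gamma')-\sum_kc_k\bar m(\lambda_k)$ has constant rank $\min\{n_g+r,\,p(p-1)/2\}>|E|$ near $(\Gamma,0)$. The corresponding map with $m$ has constant rank at most $|E|$ there. So the first map is not constant on the level manifold of the second, and the parameters are ambiguous.

\medskip\noindent\emph{Case 3: $g\ge1$, $(\mathrm N_g)$ holds, $r=d_g$, and $G$ contains $K_{g+2,g+2}$.}
By (ii), $\nu+r=|E|$. We construct a complex solution for special $\lambda_k$, and then turn it into a real one.

Let $E_0$ be the edge set of the bipartite subgraph, and let $M(\Gamma)$ be the corresponding square block of $\Gamma\Gamma^\T$. As $\Gamma$ ranges over $\C^{p\times g}$, this block ranges over the irreducible variety $\mathcal V$ of matrices of order $g+2$ and rank at most $g$, which has codimension four. Let $\mathcal L$ be the four-dimensional space of matrices that vanish outside the leading $3\times3$ block and equal $D+t\,\mathbf 1\mathbf 1^\T$ on it, with $D$ diagonal. Let $\varpi$ be the quotient map by $\mathcal L$, written in real coordinates.

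With $\omega=e^{2\pi\mathrm i/3}$ and $z=(1,\omega,\omega^2)^\T$, put
\[
M_*=(\mathrm i\,z\bar z^\T)\oplus I_{g-1}.
\]
This matrix has rank $g$, so it is a smooth point of $\mathcal V$. Its imaginary part has leading block $(3I-\mathbf 1\mathbf 1^\T)/2$, and is a non-zero element of $\mathcal L$. The tangent space to $\mathcal V$ at $M_*$ consists of the matrices that vanish, as bilinear forms, on the product of the left kernel $\spn\{\mathbf 1,z\}$ and the right kernel $\spn\{\mathbf 1,\bar z\}$. For an element of $\mathcal L$, this says
\[
\operatorname{tr}D+9t=0,\qquad \mathbf 1^\T D\bar z=0,\qquad z^\T D\mathbf 1=0,\qquad z^\T D\bar z=\operatorname{tr}D=0,
\]
which forces $D=0$ and $t=0$. Thus $\varpi$ restricted to $\mathcal V$ is a local biholomorphism at $M_*$, and $\varpi(M_*)$ is real. A holomorphic function that vanishes on an open set of real points vanishes identically. It follows that
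\[
\mathcal N=\{M\in\mathcal V: \varpi(M)\text{ is real and }M\text{ is not real}\}
\]
is Zariski dense in $\mathcal V$.

The coordinates of $\varpi(M(\Gamma))$ form a transcendence basis for the field generated by the entries of $M(\Gamma)$. Extend them, by the entries $m_{E_1}(\Gamma)$ for some $E_1\subseteq E\setminus E_0$, to a transcendence basis for the field generated by $m(\Gamma)$. The basis has $\nu$ elements, so exactly $r-4$ edges lie outside $E_0\cup E_1$. Choose the $\lambda_k$ to be indicator vectors, as follows:
\begin{itemize}
\item $\lambda_1,\lambda_2,\lambda_3$ indicate the three edges on the diagonal of the leading block;
\item $\lambda_4$ indicates the six variables of that block;
\item $\lambda_5,\dots,\lambda_r$ indicate the edges outside $E_0\cup E_1$.
\end{itemize}
Define
\[
h(\Gamma)=m_{E_1}(\Gamma)-M(\Gamma)_{12}\,m_{E_1}(\lambda_4),\qquad f(\Gamma)=\big(\varpi(M(\Gamma)),\,h(\Gamma)\big).
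\]
Then $f$ is the composition of $m$ with a real linear map whose kernel is $\spn_km(\lambda_k)$. By the choice of $E_1$, the map $(M,h)$ has dense image in $\mathcal V\times\C^{E_1}$, and $f$ has dense image in $\C^\nu$. So $Df$ is surjective on a non-empty Zariski open set. The image of that set under $(M,h)$ contains a non-empty Zariski open subset of $\mathcal V\times\C^{E_1}$, and therefore meets $\mathcal N\times\R^{E_1}$.

We thus have real matrices $P,Q$ such that, at $P+\mathrm iQ$, the derivative $Df$ is surjective, $f$ is real and $m$ is not real. The imaginary part $y$ of $m(P+\mathrm iQ)$ is then a non-zero vector in $\spn_km(\lambda_k)$. We now use the averaging identity familiar from rigidity theory (Connelly and Whiteley, 2010):
\[
m(P+tQ)-m(P-tQ)=2ty .
\]
Some maximal minor of $Df(P+tQ)$ is non-zero at $t=\mathrm i$, and hence at some real $t\ne0$. For this $t$, the matrices $\Gamma=P-tQ$ and $\Gamma'=P+tQ$ satisfy \eqref{eq:shift} with $c\ne0$. At this solution, the map $(\Gamma',c)\mapsto m(\Gamma')-\sum_kc_km(\lambda_k)$ is a submersion. By the implicit function theorem, a solution with $c\ne0$ exists for all nearby real $(\Gamma,\lambda_1,\dots,\lambda_r)$.

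Finally, $n_g+r=|E|<p(p-1)/2$. Lemma~\ref{lem:df}(b), applied to the set of all pairs, shows that almost all of these parameters are ambiguous. \qed

\subsection{Proof of Theorem~\ref{thm:het}}
Assume (G1), and let $\Lambda'$ be competing loadings. For each edge $ij$, apply Step~1 in a dataset containing it. Each of the $q$ true directions needs a competing column, and there are only $q$ of those. Hence there is a permutation $\sigma_{ij}$ such that
\[
\lambda'_{ja}/\lambda'_{ia}=\lambda_{jk}/\lambda_{ik},\qquad k=\sigma_{ij}(a).
\]
Take a cycle $i_1,\dots,i_N$ of distinct variables, and let $k_t$ be the index assigned to $a$ on the edge $i_ti_{t+1}$, with subscripts modulo $N$. Multiplying the ratios around the cycle gives
\[
\prod_{t=1}^N\lambda_{i_tk_{t-1}}/\lambda_{i_tk_t}=1 .
\]
Unless all the $k_t$ are equal, the left side is a non-constant Laurent monomial in the loadings. There are finitely many such equations, and we exclude the null set on which one of them holds. In a 2-connected graph, any two edges lie on a common cycle. So all the $\sigma_{ij}$ coincide, and each column of $\Lambda'$ is a multiple of the corresponding column of $\Lambda$.

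For (b), $\operatorname{cov}(W^S_i,W^S_j)=\sum_k\operatorname{var}(F^S_k)\lambda_{ik}\lambda_{jk}$ when $i\ne j$. By Lemma~\ref{lem:df}(a) with $g=0$, the pairs within $S$ determine the factor variances, and hence all these covariances.

For the converse in (a), if $G$ is disconnected, double $\lambda_1$ on one component. Otherwise, some variable $i$ separates the others into non-empty sets $V_1$ and $V_2$, and every dataset lies in $V_1\cup\{i\}$ or in $V_2\cup\{i\}$. On $V_2$, replace $\lambda_1$ by $(\lambda_{i1}/\lambda_{i2})\lambda_2$ and $\lambda_2$ by $(\lambda_{i2}/\lambda_{i1})\lambda_1$. In both cases, the change only permutes and rescales columns within each dataset, so it can be absorbed in $F^S$. For almost every $\Lambda$, the new first column is proportional to no column of $\Lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:dep}}
We work on the whole space if the characteristic function has no zeros. Otherwise we work near the origin, where equality of characteristic functions implies equality of distributions by Assumption~\ref{ass:reg}. All log characteristic functions below are $C^2$, since variances are finite.

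Fix a dataset $S$ and a competing model. Let $\psi$, $\chi$ and $\chi'$ be the log characteristic functions of $F$, $\Lambda_SF$ and $\Lambda'_SF'$. Then
\begin{equation}\label{eq:add}
\chi(t)-\chi'(t)=\sum_{i\in S}h_i(t_i),\qquad h_i=\eta'_i-\eta_i .
\end{equation}
Dots will denote derivatives of the $h_i$. The function $\chi$ is constant along $K=\ker\Lambda_S^\T$, and $\chi'$ is constant along $K'=\ker\Lambda_S'^{\T}$. Each row of $\Lambda_S$ is a combination of the others, so $K$ contains a vector $u$ with no zero entry.

We claim that $K'=K$. If $F$ has a normal direction, this follows from (C5). Otherwise, take $v\in K'$ and differentiate \eqref{eq:add} along $u$ and $v$, to get $\sum_iu_iv_i\ddot h_i(t_i)=0$. The terms involve different variables, so each $v_i\ddot h_i$ is constant. Hence $\partial_v\chi=\sum_iv_i\dot h_i(t_i)$ is affine. Put $w=\Lambda_S^\T v$. Since $\Lambda_S^\T$ is surjective, $\partial_w\psi$ is affine. The first two moments of $F$ then give $\partial_w\psi(x)=-w^\T x$, so that
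\[
\psi(x+\tau w)=\psi(x)-\tau^2\|w\|^2/2\qquad(x\perp w).
\]
If $w\ne0$, it is a normal direction. Therefore $w=0$ and $K'\subseteq K$. As $\dim K'\ge|S|-q=\dim K$, the claim follows.

Differentiating \eqref{eq:add} along $u$ now gives $\sum_iu_i\dot h_i(t_i)=0$. Each $\dot h_i$ is constant, and so $h_i=0$ because the errors are centred. The error distributions therefore agree, as do those of $\Lambda_SF$ and $\Lambda'_SF'$. Comparing covariances gives $\Lambda'_S=\Lambda_SR_S$ with $R_S\in O(q)$. Since $\Lambda_S$ is injective, $R_SF'$ is distributed as $F$.

Rotate the competing factors so that $R_A=I$. Then $F'$ is distributed as $F$, so $R_B\in\mathcal H$. The shared rows give $\Lambda_XR_B=\Lambda_X$. Conversely, every $R\in\mathcal H_X$ leaves the distribution of each dataset unchanged. If such an $R$ also preserves $\Sigma_{YZ}$, then $\Lambda_A(R^\T-I)\Lambda_B^\T=0$, and so $R=I$.

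If $\mathcal H$ is finite, almost every vector avoids the fixed spaces of all its non-identity elements, so one shared row suffices. If $p_X\ge q$, the rows of $\Lambda_X$ span $\R^q$ almost everywhere. If $p_X=q-1$, they span a hyperplane almost everywhere, and the only possible non-identity element of $\mathcal H_X$ is the reflection in that hyperplane. The compact group $\mathcal H$ is a real algebraic set. So if it contains the reflections in a set of hyperplanes of positive measure, it contains all reflections, and these generate $O(q)$. \qed

\subsection{Proof of Proposition~\ref{prop:est}}
For almost every $\Lambda$, the nodes $\rho_k$ on each edge are distinct and non-zero. So are the weights $w_{ik}$ at each variable. The $q\times q$ Hankel matrix formed from \eqref{eq:prony} is then invertible, by its Vandermonde factorisation. It determines the monic polynomial whose simple roots are the $\rho_k$, and a Vandermonde system gives the weights. These operations are smooth near the true cumulants. Sorting is locally constant, and matches the factors correctly. The regression has full column rank by Lemma~\ref{lem:df}(a).

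The estimator is therefore a smooth function of the sample moments of order at most $\ell$ near their population values, and at those values it returns $\Sigma_{ij}$. The central limit theorem and the delta method complete the proof. \qed

\end{document}
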